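# The symmetry algebras of multi-quadratic equations associated with KdV-type equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bianchi diagrams of many KdV-type equations lead to multi-quadratic quad equations, for which Kolesnikov found one three-point symmetry in each lattice direction. We determine all autonomous local symmetries of these equations. For each of the eight Atkinson–Nieszporski equations (with $\delta=1$), including $Q4^*$, the symmetries form a commutative algebra with an explicit basis. The basis has one $(2k+1)$-point flow for every $k\ge1$ and each direction, and for $Q1^*$ also the translation of the field. The flows and the quad equations are compatible with the $x$ and $t$ dynamics. We also obtain superposition principles, with their symmetries, for the two families of the Meshkov–Sokolov list that had been left out.

## 1. Introduction

An integrable equation is expected to have infinitely many commuting symmetries. This requirement is strong enough to classify equations. It gives the Meshkov–Sokolov list of third-order evolution equations [2] and Yamilov's list of Volterra-type lattices [3].

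Bäcklund transformations connect the continuous and discrete theories. Iterating one transformation gives a dressing chain, and chains with third-order symmetries were classified by Garifullin [4]. Combining two transformations gives a quad equation, such as H1 for potential KdV [5] or Q4 for the Krichever–Novikov equation [6]. Both belong to the ABS list [7]. Atkinson and Nieszporski [8] found eight multi-quadratic counterparts of the ABS equations, headed by $Q4^*$.

Infinite hierarchies of symmetries are known for the ABS equations [9, 10]. For the multi-quadratic equations, the strongest result known to us is that of Kolesnikov [1]. He obtained $H2^*$, $A1^*$, $Q1^*$, $A2^*$ and $Q4^*$ by eliminating derivatives from Bianchi diagrams, and found two commuting three-point symmetries for each. He left open the compatibility of the quad equations with the $x$ dynamics, and the cases with non-elementary Bäcklund transformations.

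We prove the following.

- All eight equations of [8], with $\delta=1$ in $Q3^*$ and $H3^*$, have explicit symmetries of every order. On a lattice of any dimension, these commute with each other and with the $x$ and $t$ flows (Theorem 4.2).
- On the square lattice there are no other autonomous local symmetries, except the translation for $Q1^*$ (Theorems 5.1 and 5.2). No bound on the order and no rationality are assumed.
- The superposition formulas map solutions to solutions. Except over travelling waves, they give the only way to close a Bianchi diagram (Theorem 4.1).
- We treat the potential Gardner equation with arbitrary coefficients and equation (2.14) of [2]. Together with [1], this gives a quad equation for each of the nine equations (2.10)–(2.18) of [2], that is, for every member of the list without arbitrary functions.

Several ingredients come from earlier work. Substitutions reducing KdV-type equations to KdV go back to [11]. Atkinson linked $Q4^*$ to the Yang–Baxter map $F_I$ and to A2 [12, 13], and $F_I$ was derived from H1 in [14]. Our description of $Q4^*$ is a version of this link that keeps $x$ and $t$. Expanding a Bäcklund transformation near a lattice shift, and extracting symmetries from two nearly inverse transformations, are ideas of Rasin and Schiff [15, 10, 16]. The lattice equations of Sections 4.5 and 4.6 are of the type introduced by Kassotakis and Nieszporski [17, 18]; we add their role as superposition principles and their symmetries. Comparison of leading coefficients is standard in the symmetry approach [3, 19].

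Section 2 recalls the Darboux transformation, and Section 3 constructs the flows. Section 4 treats the equations one by one. Section 5 proves that the list of symmetries is complete. The longer calculations are in the Appendix.

## 2. Preliminaries

Our conventions are these.

- Functions are complex analytic and statements are local. Points and parameters are in general position.
- The shift $T_i$ on $\mathbb Z^M$ carries a parameter $\alpha_i$, with $\alpha=\alpha_1$ and $\beta=\alpha_2$. An omitted direction index means $i=1$.
- We write $v=T_1u$, $y=T_2u$, $z=T_1T_2u$, $w=T_1^{-1}u$, $u_{n,m}=T_1^nT_2^mu$ and $u_n=u_{n,0}$.
- The polynomial $q(\lambda)$ is monic of degree at most three. The functions $f$ and $\psi$ take values in the algebra $\mathbb C[\lambda]/(q)$.

### 2.1. The extended KdV system

Consider the KdV equation
$$U_t=U_{xxx}-6UU_x, \tag{1}$$
its Lax pair in Riccati form
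$$f_x+f^2=U+\lambda,\qquad f_t=D_x\bigl(U_x+(4\lambda-2U)f\bigr), \tag{2}$$
and three potentials
$$\begin{aligned}
(\log\psi)_x&=f,&(\log\psi)_t&=U_x+(4\lambda-2U)f,\\
-2\phi_x&=U,&-2\phi_t&=U_{xx}-3U^2,\\
\omega_x&=U^2,&\omega_t&=2UU_{xx}-U_x^2-4U^3.
\end{aligned} \tag{3}$$

Let $g$ be a scalar solution of (2) with $\lambda=\alpha$. The *Darboux step with $g$* is
$$\begin{gathered}
\tilde U=2g^2-2\alpha-U,\qquad \tilde f=L_gf:=-g+\frac{\lambda-\alpha}{f-g},\qquad \tilde\psi=(f-g)\psi,\\
\tilde\phi=\phi+g,\qquad \tilde\omega=\omega+4\alpha g-\tfrac43g^3.
\end{gathered} \tag{4}$$
We also apply $L_g$ to scalar solutions of (2), with $\lambda$ replaced by their parameter.

The step maps solutions of (1)–(3) to solutions. For $U,f,\psi$ this is Darboux's theorem [20]. The $x$-equations for $\phi,\omega$ follow from $\tilde U-U=-2g_x$. The defect in each of their $t$-equations is then a differential polynomial in $g$ annihilated by $D_x$. It vanishes for constant $g$, so it is zero.

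The step with $-g$ inverts (4), up to the factor $\lambda-\alpha$ in $\psi$.

### 2.2. Bianchi permutability

Take solutions $g_1,g_2$ with parameters $\alpha,\beta$, and put
$$\gamma=\frac{\alpha-\beta}{g_1-g_2},\qquad T_1g_2=L_{g_1}g_2=\gamma-g_1,\qquad T_2g_1=\gamma-g_2. \tag{5}$$
The step with $g_1$ followed by the step with $T_1g_2$ is
$$\begin{gathered}
U\mapsto U+2\gamma(\gamma-g_1-g_2),\qquad \phi\mapsto\phi+\gamma,\qquad \psi\mapsto(\lambda-\alpha+\gamma g_1-\gamma f)\psi,\\
f\mapsto f-\gamma+\frac{\gamma(f-g_1)(f-g_2)}{\lambda-\alpha+\gamma g_1-\gamma f},\qquad
\omega\mapsto\omega+4\gamma\bigl(\beta+\gamma g_1-g_1g_2-\tfrac13\gamma^2\bigr).
\end{gathered} \tag{6}$$
Since $\gamma g_1-\alpha=\gamma g_2-\beta$, these formulas are symmetric in the two directions.

With $g_i=T_i\phi-\phi$, system (5) is H1, which is consistent in any dimension [7]. So data on the coordinate axes determine the $g_i$ on $\mathbb Z^M$. By (6), the steps then define $U,f,\psi,\phi,\omega$ at every vertex.

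Let $\mathcal K$ be the field of rational functions of the independent variables $U,U_x,\dots$, $\phi$, $\omega$, the components of $f,\psi$, and all $T_i^ng_i$. The $T_i$ are commuting automorphisms of $\mathcal K$, and they commute with $D_x$ and $D_t$.

## 3. Construction of the discrete symmetries

### 3.1. Formal Bäcklund transformations

Put $\mu=\alpha+\varepsilon$. The equation $Th=L_gh$ with parameter $\mu$ reads
$$(h-g)(Th+g)=\varepsilon. \tag{7}$$
It has a unique solution $f_+\in\mathcal K[[\varepsilon]]$ with constant term $g$, and a unique solution $f_-$ with constant term $-T^{-1}g$. They are the continued fractions obtained by iterating
$$f_+=g+\frac{\varepsilon}{g+Tf_+},\qquad f_-=T^{-1}\Bigl(-g+\frac{\varepsilon}{f_--g}\Bigr).$$

**Proposition 1.** *The series $f_+$ satisfies (2) with $\lambda=\mu$, and $T_jf_+=L_{g_j}f_+$ for all $j$.*

*Proof.* Let $e$ be the defect of $f_+$ in one of the equations (2). The map $L_g$ transforms this equation into its shift, so $Te=-\varepsilon(f_+-g)^{-2}e$. By (7), $e=-\varepsilon(Tf_++g)^{-2}Te$. Hence $e$ vanishes to every order.

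Let $j\ne1$. The symmetry of (6) says that $L_{T_1g_j}L_{g_1}=L_{T_jg_1}L_{g_j}$. Therefore $L_{g_j}f_+$ solves (7) with $g$ replaced by $T_jg$. Its constant term is $T_jg$, so it equals $T_jf_+$. ∎

We can therefore apply the step with $f_+$ at every vertex. By (6), the result is a formal solution of the whole lattice system. Evaluation on this solution defines an $\varepsilon$-linear automorphism
$$\mathcal B=T+O(\varepsilon)$$
of $\mathcal K[[\varepsilon]]$. It commutes with $D_x$, $D_t$ and all shifts, and $\mathcal Bg_j=g_j+T_jf_+-f_+$.

### 3.2. Commutativity of the lattice flows

Define derivations $D_k$ of $\mathcal K$ by
$$\mathcal D=\mathcal B^{-1}\circ\partial_\varepsilon\circ\mathcal B=\sum_{k\ge1}\varepsilon^{k-1}D_k.$$
The same construction in direction $i$ gives derivations $D_k^{(i)}$.

**Proposition 2.** *The $D^{(i)}_k$ commute with each other, with the shifts, and with $D_x,D_t$. With $G=(f_+-f_-)^{-1}$,*
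$$\begin{gathered}
\mathcal D\phi=G,\qquad \mathcal DU=-2G(f_++f_-),\qquad \mathcal D\omega=4G(\mu-f_+f_-),\\
\mathcal Df=G\,\frac{(f-f_+)(f-f_-)}{\lambda-\mu}-G,\qquad
\mathcal D\log\psi=-G\,\frac{f-f_-}{\lambda-\mu}.
\end{gathered} \tag{8}$$

*Proof.* Let $f_+'$ and $\mathcal B'$ belong to direction $j$ and the parameter $\mu'=\alpha_j+\varepsilon'$, where $j=1$ is allowed. We claim that
$$\mathcal Bf'_+=-f_++\frac{\mu'-\mu}{f'_+-f_+}. \tag{9}$$
Call the right-hand side $h$. It is a power series in $\varepsilon,\varepsilon'$ with constant term $Tg_j$. For $j\neq1$ this is (5). For $j=1$ it holds because $f_+'-f_+$ is $\varepsilon'-\varepsilon$ times a series with constant term $(g+Tg)^{-1}$.

The symmetry of (6) for the pair $f_+,g_j$ gives
$$(h-\mathcal Bg_j)(T_jh+\mathcal Bg_j)=\varepsilon'.$$
The series $\mathcal Bf'_+$ solves the same equation with the same constant term. This proves (9).

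By (9), $\mathcal B\mathcal B'$ acts on $U,f,\psi,\phi,\omega$ by the formulas (6) for the pair $f_+,f_+'$. These are symmetric, and $g_i=T_i\phi-\phi$, so $\mathcal B\mathcal B'=\mathcal B'\mathcal B$. Each $D_k^{(i)}$ is a polynomial in $T_i^{-1}$ and the coefficients of these commuting series. This proves commutativity.

Equation (7) for $f_+$ can be written as $(Tf_+-\mathcal Bg)(f_++\mathcal Bg)=\varepsilon$. Applying $\mathcal B^{-1}$ shows that $-\mathcal B^{-1}f_+$ solves (7). Its constant term is $-T^{-1}g$, so
$$\mathcal B^{-1}f_+=-f_-.$$
Formula (9) with $j=1$ and $\varepsilon'=\varepsilon$ gives $(\mathcal Bf_++f_+)\,\partial_\varepsilon f_+=1$. From (4) we have $(f-f_+)(\mathcal Bf+f_+)=\lambda-\mu$. Applying $\mathcal B^{-1}$ to both, we get
$$\mathcal B^{-1}\partial_\varepsilon f_+=G,\qquad \mathcal B^{-1}(f-f_+)=\frac{\lambda-\mu}{f-f_-}.$$
Now differentiate (4), with $(g,\alpha)$ replaced by $(f_+,\mu)$, with respect to $\varepsilon$. Applying $\mathcal B^{-1}$ and these three identities gives (8). ∎

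## 4. Quad equations

In each case below we choose $q$ and a function $u$ of the extended system. We then verify three properties.

**(P1)** The function $u$ solves a KdV-type equation. Its $x$-derivatives are independent, and $U,f$ are expressed through $u$ and these derivatives. Hence every solution $u$ comes from a solution of (1)–(3). If a radical $J$ occurs, its branch is part of the solution.

**(P2)** A scalar solution $h$ of (2) has a coordinate $\sigma$, which is a Möbius function of $h$ with coefficients depending on $f$. Let $s_i$ be the coordinate of $g_i$ at the vertex $u$, and $s_i'$ that of $-g_i$ at $T_iu$. Then $s'$ is a function of $u,s$, and $v=V(u,s;\alpha)$ with $V_s\ne0$. The equation $Th=L_gh$ becomes
$$(\sigma-s)(T\sigma-s')=(\mu-\alpha)\,\Lambda(u,s,\sigma,T\sigma). \tag{10}$$

**(P3)** If $\sigma_\pm$ are the coordinates of $f_\pm$, then
$$\mathcal Du=\frac{P(\sigma_+,\sigma_-)}{\sigma_+-\sigma_-}=:\sum_{k\ge1}\varepsilon^{k-1}K_k. \tag{11}$$
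Here $P$ is affine in each argument, its coefficients depend only on $u,\mu$, and $P(\sigma,\sigma)\not\equiv0$ at $\mu=\alpha$.

The *dressing chain* is the equation $g_x+g^2=U+\alpha$ written in terms of $u,v$. The *quad equation* is
$$v=V(u,s_1;\alpha),\qquad y=V(u,s_2;\beta),\qquad z=V(v,T_1s_2;\beta), \tag{12}$$
where $T_1s_2$ is found from (10) with $\sigma=s_2$, $\mu=\beta$, and $T_2s_1$ is found symmetrically. By Section 2.2, it is consistent in any dimension. As in [8, Section 5] and [1], we always keep the edge variables, which select the branches.

### 4.1. Korteweg–de Vries equation

Take $q=1$, $u=U$ and $\sigma=h$. Formulas (4) and (8) give
$$s'=-s,\qquad u+v=2s^2-2\alpha,\qquad \Lambda=1,\qquad P=-2(\sigma_++\sigma_-).$$
The chain is $u_x+v_x=2s(u-v)$. The function $2u$ satisfies $H2^*$ with parameters $4\alpha,4\beta$; see [21] and [1, Section 5.1].

### 4.2. Modified KdV

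Take $q=\lambda$, $u=f$ and $\sigma=f-h$. Then $U=u_x+u^2$ and $u_t=u_{xxx}-6u^2u_x$. We obtain
$$s'=-\frac\alpha s,\qquad u+v=s+s',\qquad \Lambda=1,\qquad P=1+\frac{\sigma_+\sigma_-}{\mu}.$$
The chain is $u_x+v_x=(s-s')(v-u)$. Since $s=T\psi/\psi$, this is the substitution of [1, Section 5.1] up to a rescaling of $\psi$. It gives $A1^*$ with parameters $-4\alpha,-4\beta$.

### 4.3. The exponential Calogero–Degasperis equation

Take $q=\lambda^2-d$ and write
$$f=f_0+\rho\lambda,\qquad h=f_0+\rho\sigma,\qquad u=\rho^{-1}=e^{-\theta}.$$
Appendix A.1 proves (P1), with
$$\theta_t=\theta_{xxx}-\tfrac12\theta_x^3-\bigl(6de^{2\theta}+\tfrac32e^{-2\theta}\bigr)\theta_x. \tag{13}$$
The relation $(f-g)(Tf+g)\equiv\lambda-\alpha \pmod q$ becomes
$$(\lambda-s)(\lambda-s')=q(\lambda)+uv(\lambda-\alpha).$$
Hence $\Lambda=uv=q(s)/(\alpha-s)=-s-s'$. Put $r_i=s_i-s_i'$, so that $r^2=u^2v^2+4\alpha uv+4d$. The chain is $(\log uv)_x=r(v^{-1}-u^{-1})$.

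Appendix A.3 gives
$$z=u+\frac{(\alpha-\beta)u^2(v-y)}{(s_1-s_2)(s_1'-s_2')}
=u\,\frac{u^2vy+4d+2\alpha uy+2\beta uv-r_1r_2}{u^2vy+4d+2\alpha uv+2\beta uy-r_1r_2}. \tag{14}$$
This is the superposition formula of [1, Section 4.4]. With $S=(u-z)(v-y)$, its polynomial form is
$$[\alpha(uy+vz)-\beta(uv+yz)]^2-4(\alpha-\beta)^2uvyz=dS^2+(\alpha-\beta)(uvyz+4d)S.$$
For $d=1/4$ this is $A2^*$ with parameters $-2\alpha,-2\beta$. For $d=0$, the function $1/u$ satisfies $H3^*_{\delta=1}$ with parameters $4\alpha,4\beta$.

Finally, $(\lambda-\mu)^{-1}\equiv-(\lambda+\mu)/q(\mu)$. The coefficient of $\lambda$ in $\mathcal Df$ therefore gives
$$P=\frac{u\bigl(\sigma_+\sigma_--\mu(\sigma_++\sigma_-)+d\bigr)}{q(\mu)}.$$

### 4.4. The elliptic Calogero–Degasperis equation

Take $q=\lambda^3+c_1\lambda+c_0$. Let $u$ be the ratio of the coefficients of $\lambda$ and $\lambda^2$ in $f$. Since $(\lambda-u)^{-1}\equiv-(\lambda^2+u\lambda+u^2+c_1)/q(u)$, we can write
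$$f=f_0+\frac\rho{\lambda-u},\qquad h=f_0+\frac\rho{\sigma-u}.$$
Appendix A.2 proves (P1), with
$$u_t=u_{xxx}-\frac{3J_x^2}{2u_x}-2q''(u)u_x,\qquad J^2=u_x^2-4q(u),\qquad \rho=-\frac{u_x+J}2. \tag{15}$$
This is the equation of [1, Section 4.8] with the polynomial $-4q$.

Put $\kappa=-\rho\,T\rho/\bigl((s-u)(s'-v)\bigr)$. Then (10) holds with
$$\Lambda=-\kappa^{-1}(\sigma-u)(T\sigma-v).$$
The corresponding relation for $f$ says that $q$ divides the monic cubic $\kappa(\lambda-s)(\lambda-s')+(\lambda-\alpha)(\lambda-u)(\lambda-v)$. Therefore
$$R(\lambda):=q(\lambda)-(\lambda-\alpha)(\lambda-u)(\lambda-v)=\kappa(\lambda-s)(\lambda-s'). \tag{16}$$
In particular,
$$\kappa=u+v+\alpha,\qquad V=s-\frac{q(s)}{(s-\alpha)(s-u)}.$$
The chain is $(u_x+J)(v_x+TJ)=-4\kappa(s-u)(s'-v)$. The edge root $r=\kappa(s-s')$ satisfies
$$r^2=H(u,v;\alpha):=\operatorname{disc}R=(uv+u\alpha+v\alpha-c_1)^2-4(u+v+\alpha)(uv\alpha+c_0).$$
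Appendix A.3 gives the superposition formula
$$z=u-\frac{(\alpha-\beta)(v-y)\,q(u)}{\kappa_1\kappa_2(s_1-s_2)(s_1'-s_2')}. \tag{17}$$

To identify (17), we use [8, Proposition 1]. Suppose a multi-quadratic polynomial satisfies
$$Q(u,v,y,z)=Q(v,u,z,y)=Q(y,z,u,v),$$
and its discriminant in $z$ is proportional to $(v-y)^2H_1(u,v)H_2(u,y)$, where $H_1,H_2$ are generic members of one of the families $q4^*,\dots,h2^*$. That proposition states that $Q=0$ is then the corresponding equation $Q4^*,\dots,H2^*$.

**Proposition 3.** *Up to a Möbius change of variables, (17) is $Q4^*$ if $q$ has simple roots, $Q3^*_{\delta=1}$ if it has a double root, and $Q2^*$ if it has a triple root.*

*Proof.* Let $\Gamma$ be the value on $R_1,R_2$ of the symmetric bilinear form that polarizes the discriminant. In terms of the roots,
$$\Gamma-r_1r_2=-2\kappa_1\kappa_2(s_1-s_2)(s_1'-s_2'),\qquad \Gamma^2-r_1^2r_2^2=4\operatorname{Res}(R_1,R_2).$$
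The resultant is divisible by $q(u)$, because $R_1(u)=R_2(u)=q(u)$. Eliminating $r_1r_2$ from (17) gives
$$Q:=\frac{\operatorname{Res}(R_1,R_2)}{q(u)}(z-u)^2-(\alpha-\beta)(v-y)\Gamma\,(z-u)+(\alpha-\beta)^2(v-y)^2q(u)=0.$$
Its discriminant in $z$ is $(\alpha-\beta)^2(v-y)^2H(u,v;\alpha)H(u,y;\beta)$. For $v=y$ we have $R_1-R_2=(\alpha-\beta)(\lambda-u)(\lambda-v)$. Thus
$$Q|_{v=y}=(\alpha-\beta)^2(z-u)^2q(v),\qquad Q|_{z=u}=(\alpha-\beta)^2(v-y)^2q(u). \tag{18}$$

The discriminant is not a square, and its only repeated factor, $v-y$, does not divide $Q$. So $Q$ is irreducible. The inverse of a Darboux step is a Darboux step, so the hypersurface $Q=0$ is invariant under both reflections of the square. Each reflection therefore multiplies $Q$ by a constant, which equals $1$ by (18). In particular, $Q$ is multi-quadratic.

For simple roots, $H$ is the Weierstrass form of the Q4 biquadratic [7], whose Jacobi form is $q4^*$. Otherwise, translate all variables so that $q=\lambda^2(\lambda-e)$. Then
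$$\frac{H}{(uv\alpha)^2}=\frac1{u^2}+\frac1{v^2}+\frac1{\alpha^2}-\frac2{uv}-\frac2{u\alpha}-\frac2{v\alpha}+\frac{4e}{uv\alpha}.$$
For $e=0$ this is $q2^*$ in the variables $1/u,1/v,1/\alpha$. For $e\ne0$ it is $q3^*_{\delta=1}$ in the variables $1-2e/u$, $1-2e/v$, $1-2e/\alpha$. Both identifications hold up to a constant factor. ∎

To compute the flows, put $\pi(\lambda)=(\lambda-\sigma_+)(\lambda-\sigma_-)$. Multiplying the formula for $\mathcal Df$ by $(\lambda-u)^2$ gives
$$(\lambda-u)^2(\mathcal Df_0+G)+(\lambda-u)\mathcal D\rho+\rho\,\mathcal Du
\equiv-\frac{\rho}{\sigma_+-\sigma_-}\cdot\frac{\pi(\lambda)-\pi(\mu)q(\lambda)/q(\mu)}{\lambda-\mu}.$$
Both sides are polynomials of degree at most two, so they are equal. Setting $\lambda=u$, we obtain the generating function of the symmetries of $Q4^*$:
$$\boxed{\;\sum_{k\ge1}(\mu-\alpha)^{k-1}K_k=\frac{q(u)(\mu-\sigma_+)(\mu-\sigma_-)-q(\mu)(u-\sigma_+)(u-\sigma_-)}{q(\mu)(u-\mu)(\sigma_+-\sigma_-)}.\;} \tag{19}$$
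It has the form required in (P3). For example, with $s_-=T^{-1}s'$, the five-point flow $K_2$ is obtained by inserting
$$\sigma_+=s-\varepsilon\frac{(s-u)(Ts-v)}{\kappa(Ts-s')}+\dots,\qquad
T\sigma_-=s'-\varepsilon\frac{(s_--u)(s'-v)}{\kappa(s_--s)}+\dots$$

### 4.5. The potential Gardner equation

Consider
$$u_t=u_{xxx}-\frac{3u_{xx}^2}{4u_x}+a_1u_x^{3/2}-3a_2^2u_x^2. \tag{20}$$
Only the case $a_1=0$ is treated in [1].

For $a_2\neq0$, scale $u$ so that $a_2=1$, and put $a_1=8c$. Take
$$q=\lambda-c^2,\qquad \sigma=f-h,\qquad u=2c\log\psi-2\phi-f+2c^2x+8c^4t.$$
With $J=f+c$, equations (2) and (3) give $u_x=J^2$ and $J_t=J_{xxx}-6J(J-2c)J_x$. It follows that
$$u_t=2JJ_{xx}-J_x^2+8cJ^3-3J^4,$$
since both sides have the same $x$-derivative and vanish for $f\equiv-c$. This is (20).

By (4), $\Lambda=1$, and the chain has the parametric form
$$v-u=s-s'+2c\log s,\qquad \sqrt{u_x}+\sqrt{v_x}=s+s'+2c,\qquad ss'=c^2-\alpha. \tag{21}$$
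Branches of logarithms on edges are fixed by those of $\log\psi$ at the vertices. The quad equation is (12), with
$$T_1s_2=s_1'+\frac{\alpha-\beta}{s_1-s_2}.$$
Formula (8) gives
$$P=1+\frac{\sigma_-(\sigma_++2c)}{c^2-\mu}.$$
For $c=0$ the quad equation is $Q1^*$ with parameters $4\alpha,4\beta$ [1, Section 5.1].

For $a_2=0$, scale $u$ so that $a_1=-4$. Take $q=1$, $u=\omega$, $J=U$ and $\sigma=h$. Then (3) gives (20), and $s'=-s$, $\Lambda=1$. Moreover,
$$v-u=4\alpha s-\tfrac43s^3,\qquad \sqrt{u_x}+\sqrt{v_x}=2s^2-2\alpha,\qquad P=4(\mu-\sigma_+\sigma_-).$$
Up to scaling, the quad equation is the model F1 of [17].

### 4.6. The potential Calogero–Degasperis equation

Keep the notation $q,f_0,\rho,\sigma$ of Section 4.3. Write $\log\psi=\chi_0+\chi_1\lambda$ and take
$$u=a\chi_1+b(2\chi_0+\log\rho),\qquad 4ab=-1.$$
Appendix A.1 shows that $u_x=a\rho+b/\rho$ and
$$u_t=u_{xxx}-\frac{3u_xu_{xx}^2}{2(u_x^2+1)}+a_1J^3+a_2\bigl(u_x^3+\tfrac32u_x\bigr),\qquad J^2=u_x^2+1. \tag{22}$$
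Here $J=a\rho-b/\rho$, $a_1=4a^2-16db^2$ and $a_2=-4a^2-16db^2$. After a Galilean transformation, (22) is equation (2.14) of [2].

Every pair with $a_1\ne a_2$ occurs. Since the sign of $J$ can be reversed, this covers all equations with $a_1\neq0$. Those with $a_1=0$ are degenerate elliptic Calogero–Degasperis equations, treated in [1].

We have $T\psi=\rho(\lambda-s)\psi$ and $\log(\lambda-s)=\frac12\log q(s)+\lambda\int ds/q(s)$. Hence the chain is
$$v-u=a\int\frac{ds}{s^2-d}+b\log(\alpha-s),\qquad (u_x+J)(v_x+TJ)=\frac{4a^2(\alpha-s)}{s^2-d}. \tag{23}$$
The quad equation is (12), with $\Lambda=q(s)/(\alpha-s)=-s-s'$. Formula (8) gives
$$P=\frac{a(\mu-\sigma_-)+b\bigl(d-\sigma_+\sigma_-+\mu(\sigma_+-\sigma_-)\bigr)}{q(\mu)}.$$

### 4.7. Compatibility of the dynamics

The next two theorems apply to every equation of Sections 4.1–4.6.

**Theorem 4.1.** *Let $u,v,y$ solve the KdV-type equation. Suppose $v$ and $y$ are related to $u$ by the chains with parameters $\alpha$ and $\beta$. Then the function $z$ in (12) solves the KdV-type equation and is related to $v$ and $y$ by the chains with parameters $\beta$ and $\alpha$. Unless $U$ is a travelling wave, every solution related to $v$ and $y$ in this way is given by (12).*

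*Proof.* Lift $u$ by (P1), and define $g_1,g_2$ from $v,y$ by (P2). The chains are the $x$-equations (2) for $g_1,g_2$. The defect of $v$ in the evolution equation is $\partial v/\partial g_1\neq0$ times the defect of $g_1$ in its $t$-equation. So $g_1$, and likewise $g_2$, satisfies both equations (2). Section 2 now gives the first assertion.

Conversely, suppose the diagram is closed by a step with $\hat g_2$ from $v$ and a step with $\hat g_1$ from $y$. Put $k=g_1+\hat g_2-g_2-\hat g_1$. The Darboux intertwining relations show that
$$(\partial_x+g_2)(\partial_x+\hat g_1)(\partial_x-\hat g_2)(\partial_x-g_1)-(\partial_x^2-U)^2=-k\,\partial_x^3+\dots$$
commutes with $\partial_x^2-U$, as for a periodic dressing chain [22]. If $k\ne0$, this is the stationary equation $U_{xxx}-6UU_x=\text{const}\cdot U_x$, so $U$ is a travelling wave.

If $k=0$, put $\gamma=g_1+\hat g_2$. The formula for $\tilde U$ on the four edges gives
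$$2(\alpha-\beta)=g_1^2+\hat g_1^2-g_2^2-\hat g_2^2=2\gamma(g_1-g_2).$$
This is (5). ∎

In particular, the additional factors of higher degree that appear in the eliminations of [1] can close a Bianchi diagram in a different way only over a travelling wave.

**Theorem 4.2.** *The coefficient $K_k$ in (11) is a function of $u_{-k},\dots,u_k$, rational in the vertex and edge variables, and*
$$\frac{\partial K_k}{\partial u_k}\ne0,\qquad \frac{\partial^2K_1}{\partial v\,\partial w}\ne0. \tag{24}$$
*The flows $u_\tau=K^{(i)}_k$, for $1\le i\le M$ and $k\ge1$, preserve the quad equations and commute with each other. They are compatible with the dressing chains and with the KdV-type equation.*

*Proof.* Solve (10) order by order. The coefficient of $\varepsilon^{k-1}$ in $\sigma_+$ involves only the first $k$ edges to the right of $u$. That in $\sigma_-$ involves only the first $k$ edges to the left. With (11), this proves locality. The compatibility statements then follow from Proposition 2.

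The continued fraction gives
$$\frac{\partial f_+}{\partial(T^{k-1}g)}=\bigl(1+O(\varepsilon)\bigr)\prod_{j=0}^{k-2}\frac{-\varepsilon}{(T^jg+T^{j+1}g)^2}.$$
By (P3), the derivative of (11) with respect to $\sigma_+$ is $-P(\sigma_-,\sigma_-)/(\sigma_+-\sigma_-)^2$. This is nonzero at $\varepsilon=0$, so $K_k$ depends on $u_k$. For $k=1$, with $s_-=T^{-1}s'$,
$$\frac{\partial K_1}{\partial v}=-\frac{P(s_-,s_-)}{(s-s_-)^2\,V_s(u,s)}. \tag{25}$$
This has a pole at $s_-=s$. It therefore depends on $s_-$, and hence on $w$. ∎

## 5. Classification of the symmetries

Now let $M=2$. By (P2), the *dynamical variables* $u_n$ and $u_{0,m}$ are independent. Locally they determine all other variables, and $u_{n,m}$ involves $u_j$ only for $j$ between $0$ and $n$. Any three vertices of a square are a shift of three dynamical variables. So the derivatives $z_u,z_v,z_y$ of $z(u,v,y)$ are nonzero.

Let $\mathcal F$ be any field of functions, each depending on finitely many dynamical variables. We require only that it contain the vertex and edge variables and be closed under shifts and partial derivatives. An *autonomous local symmetry* is an element $K\in\mathcal F$ such that
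$$T_1T_2K=z_vT_1K+z_yT_2K+z_uK. \tag{26}$$
It defines a derivation $\partial_K$ with $\partial_Ku=K$ that commutes with the shifts. The commutator of two symmetries is a symmetry.

### 5.1. Absence of first integrals

**Proposition 4.** *If $I\in\mathcal F$ and $T_2I=I$, then $I$ is constant. The same holds for $T_1$.*

*Proof.* Suppose $I$ involves $u_{0,m}$ with $m>0$, and take the largest such $m$. Then $T_2I$ involves $u_{0,m+1}$, a contradiction. Negative $m$ are excluded by using $T_2^{-1}$. So if $I$ is not constant, a shift brings it to the form $I(u_0,\dots,u_k)$ with $\partial I/\partial u_k\ne0$.

Fix $m>k+3$. Vary $g_2,T_2g_2,\dots,T_2^{m-1}g_2$, keeping the other generators of $\mathcal K$ fixed. These infinitesimal variations form a space of dimension $m$. They preserve all $u_n$, and hence all $T_1^nT_2^mI=T_1^nI$.

Some nonzero variation in this space also preserves $u_{0,m},\dots,u_{k-1,m}$ and the at most three components of $T_2^mf$. Since $\partial I/\partial u_k\ne0$, it preserves $u_{n,m}$ for all $n\ge0$. By (P2), (4) and induction on $n$, it preserves $T_1^nT_2^mg_1$ for all $n\ge0$.

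We show that at a generic point only the zero variation does this. It suffices to check one solution of (5), since the rank at a generic point is at least as large. Take nonzero constants $g_1,g_2$ with $g_1^2-g_2^2=\alpha-\beta$, and put $\nu=(g_1+g_2)/(g_1-g_2)\ne0,\pm1$. The variations $X,Y$ of $g_1,g_2$ satisfy
$$X_{n,m+1}=-\nu X_{n,m}+(\nu-1)Y_{n,m},\qquad Y_{n+1,m}=\nu Y_{n,m}-(\nu+1)X_{n,m}.$$
For $X_m(\zeta)=\sum_{n\ge0}X_{n,m}\zeta^n$, this gives
$$(1-\nu\zeta)X_{m+1}=(\zeta-\nu)X_m+(\nu-1)Y_{0,m},\qquad X_0=0.$$
Thus $Y_{0,j}$ contributes to $X_m$ a pole of order exactly $m-j$ at $\zeta=1/\nu$. So $X_m=0$ forces $Y_{0,0}=\dots=Y_{0,m-1}=0$, which is the required contradiction. ∎

### 5.2. Reduction to point symmetries

**Theorem 5.1.** *For each quad equation of Section 4, every autonomous local symmetry has a unique representation*
$$K=\sum_{k\ge1}C_kK_k^{(1)}+\sum_{k\ge1}C_k'K_k^{(2)}+\xi(u),$$
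*where the $C_k,C_k'$ are constants, finitely many of them nonzero, and $\xi(u)$ is a point symmetry.*

*Proof.* **Step 1: the leading coefficient.** Let $N\ge1$, and suppose $K$ does not involve $u_n$ for $n>N$. Put $A=\partial K/\partial u_N$. Differentiating (26) with respect to $u_{N+1}$ gives
$$T_1T_2(A)\,T_1^N(z_v)=z_v\,T_1A.$$
The nonzero function $\partial K_N/\partial u_N$ satisfies the same equation. The ratio of the two solutions is $T_2$-invariant, so Proposition 4 gives
$$\frac{\partial K}{\partial u_N}=C\,\frac{\partial K_N}{\partial u_N},\qquad C\in\mathbb C. \tag{27}$$
Subtract $CK_N$ and repeat. We may now assume that $K$ involves no $u_n$ with $n>0$.

**Step 2: there are no one-sided symmetries.** Suppose $K$ still involves some $u_{-N}$ with $N\ge1$, and take the largest such $N$. The symmetry
$$K'=\partial_KK_1-\partial_{K_1}K$$
involves no $u_n$ with $n>1$. By (27), $\partial K'/\partial v$ is a constant multiple of $\partial K_1/\partial v$. In particular, it does not involve $u_{-N-1}$.

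On the other hand, only two terms of $K'$ contain $u_{-N-1}$:
$$\frac{\partial K_1}{\partial w}\,T_1^{-1}K\qquad\text{and}\qquad-\frac{\partial K}{\partial u_{-N}}\,T_1^{-N}K_1.$$
The second term and $T_1^{-1}K$ are independent of $v$. By (24),
$$\frac{\partial^2K'}{\partial v\,\partial u_{-N-1}}=\frac{\partial^2K_1}{\partial v\,\partial w}\;T_1^{-1}\Bigl(\frac{\partial K}{\partial u_{-N}}\Bigr)\ne0.$$
This is a contradiction. So $K$ depends only on the variables $u_{0,m}$.

**Step 3: the second direction.** Exchange the directions and repeat Steps 1 and 2. The subtracted flows $K_k^{(2)}$ depend only on the $u_{0,m}$, so the remainder is a function of $u$ alone. Uniqueness follows from (24). ∎

### 5.3. The Atkinson–Nieszporski list

**Theorem 5.2.** *For $Q4^*$, $Q3^*_{\delta=1}$, $Q2^*$, $A2^*$, $A1^*$, $H3^*_{\delta=1}$ and $H2^*$, the flows $K^{(1)}_k,K_k^{(2)}$ with $k\ge1$ form a basis of the autonomous local symmetries. For $Q1^*$, a basis is obtained by adding $K=1$. In all eight cases the symmetry algebra is commutative.*

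*Proof.* By Theorem 5.1, it remains to find the point symmetries $\xi(u)$. Apply (27) to the commutator of $\xi$ and $K_1$. This gives
$$\partial_\xi\log\frac{\partial K_1}{\partial v}=C+\xi'-T\xi'.$$
Here $\partial_\xi s$ depends only on $u,s$, and $\partial_\xi s_-$ only on $u,s_-$. By (25), there are functions $\eta_1,\eta_2$ such that
$$\partial_\xi s-\partial_\xi s_-=(s-s_-)\bigl(\eta_1(u,s)+\eta_2(u,s_-)\bigr).$$
Differentiating with respect to $s$ and $s_-$ gives $\partial\eta_1/\partial s=\partial\eta_2/\partial s_-$. So $\eta_1$ is affine in $s$, and $\partial_\xi s$ is a polynomial in $s$ of degree at most two.

Now use the identity
$$T\xi=V_u\,\xi+V_s\,\partial_\xi s. \tag{28}$$
In all eight cases, $s\mapsto V(u,s)$ is a rational map of degree two, and at least one of its critical values moves with $u$. By (28), $T\xi$ is rational in $s$. So it is either rational in $v$ or branched at both critical values. The latter is impossible, because $T\xi$ does not depend on $u$.

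The vector field with components $(\xi,\partial_\xi s)$ is regular for all $s\in\mathbb P^1$. By (28), the vector field $(T\xi)\,\partial/\partial v$ is then regular on $\mathbb P^1$. Hence $\xi$ is a polynomial of degree at most two. At points where $V_s=0$, (28) says that $(\xi(u),\xi(v))$ is tangent to the curve of critical values. The same holds with $\beta$ in place of $\alpha$. We now examine these curves.

- In Section 4.4 the curve is $H=0$. The discriminant of $H$ in $v$ is proportional to $q(u)$, so the vector field vanishes at the roots of $q$ and at $\infty$. For $Q4^*$ and $Q3^*$ these are at least three points, so $\xi=0$. For $Q2^*$ we get $\xi\propto u$. Since $H$ is not homogeneous in $u,v$, again $\xi=0$.
- For $A2^*$ and $H3^*$, the curve contains a component $uv=e\ne0$, which forces $\xi\propto u^2-e$. The two directions give different values of $e$, so $\xi=0$.
- For $A1^*$ and $H2^*$, it contains a component $u+v=e$, which forces $\xi\propto 2u-e$. The two directions again give $\xi=0$.
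- For $Q1^*$, it contains a component $v-u=e\ne0$, so $\xi$ is constant. The translation is a symmetry. It commutes with the $K_k^{(i)}$, which depend only on the edge variables. ∎

## 6. Conclusion

The three-point symmetries of [1] extend to infinite commuting hierarchies, given by (11) and, for $Q4^*$, by (19). These hierarchies exhaust the autonomous local symmetries of the eight multi-quadratic equations, apart from the translation for $Q1^*$. The same construction proves Bianchi permutability for the corresponding evolution equations. It also supplies the superposition principles for (20) and (22).

Some questions are not settled here.

- We have not classified symmetries that depend explicitly on the lattice coordinates.
- Theorem 4.1 limits the role of the higher-degree factors of [1], but does not decide whether they are 3D consistent.
- We have not addressed the existence of a transformation between $Q4^*$ and Q4.

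## Appendix: calculations

### A.1. Equations (13) and (22)

For $f=f_0+\rho\lambda$ and $\rho=e^\theta$, the first equation in (2) is equivalent to
$$2f_0=\rho^{-1}-\theta_x,\qquad U=f_{0,x}+f_0^2+d\rho^2.$$
Hence
$$2U=-\theta_{xx}+\tfrac12\theta_x^2-2\rho^{-1}\theta_x+\tfrac12\rho^{-2}+2d\rho^2.$$
From (3), $\chi_{1,x}=\rho$, $(2\chi_0+\theta)_x=\rho^{-1}$ and $\chi_{0,t}=U_x-2Uf_0+4d\rho$. Also
$$\chi_{1,t}=4f_0-2U\rho=\rho\bigl(\theta_{xx}-\tfrac12\theta_x^2\bigr)+\tfrac32\rho^{-1}-2d\rho^3.$$
The $x$-derivative of this identity is (13). It follows that
$$(2\chi_0+\theta)_t=\frac{4f_{0,x}-2U}{\rho}+8d\rho=-\rho^{-1}\bigl(\theta_{xx}+\tfrac12\theta_x^2\bigr)-\tfrac12\rho^{-3}+6d\rho.$$

For the function $u$ of Section 4.6, we have $u_{xx}=J\theta_x$ and $u_{xxx}=J\theta_{xx}+u_x\theta_x^2$. Therefore
$$u_t=u_{xxx}-\tfrac32u_x\theta_x^2+\tfrac32a\rho^{-1}-\tfrac12b\rho^{-3}+d(6b\rho-2a\rho^3).$$
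Substitute $2a\rho=u_x+J$ and $2b/\rho=u_x-J$, and use
$$(u_x\pm J)^3+3(u_x\pm J)=4u_x^3+6u_x\pm4J^3.$$
The result is (22).

### A.2. Equation (15)

Multiply $f_x+f^2-U-\lambda$ by $(\lambda-u)^2$. The result is a cubic with leading coefficient $-1$, so it equals $-q(\lambda)$. Expanding at $\lambda=u$ gives
$$u_x=-\rho-\frac{q(u)}\rho,\qquad \rho_x+2f_0\rho=-q'(u),\qquad U=f_{0,x}+f_0^2+2u.$$
These equations express $\rho,f_0,U$ through an arbitrary function $u$. With $J=q(u)/\rho-\rho$, they imply
$$u_{xx}=2q'-2f_0J,\qquad J_x=-2f_0u_x,\qquad u_{xxx}=2q''u_x-2f_{0,x}J+4f_0^2u_x.$$
In the same way, the second equation in (2) gives a cubic with leading coefficient $-4f_{0,x}$. Its value at $\lambda=u$ yields
$$u_t=(4u-2U)u_x-\frac{4f_{0,x}q(u)}\rho=-2f_0^2u_x-2f_{0,x}J=u_{xxx}-6f_0^2u_x-2q''u_x.$$
This is (15).

### A.3. Formulas (14) and (17)

Put $\hat s=T_1s_2$. Equation (10) reads $E(s_2,\hat s)=0$, where $E$ is affine in each argument. Consequently,
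$$\frac{E(\hat s,\hat s)}{E(s_1,\hat s)}=\frac{\hat s-s_2}{s_1-s_2},\qquad
\frac{\hat s-s_2}{\hat s-\beta}=\frac{E(s_2,s_2)}{E(s_2,\beta)}. \tag{29}$$

*The exponential case.* Here $E(\xi,\eta)=(\xi-s_1)(\eta-s_1')+(\alpha-\beta)uv$, and $E(\xi,\xi)=q(\xi)+uv(\xi-\beta)$. The relations on the two vertical edges give
$$E(s_2,s_2)=u(v-y)(s_2-\beta),\qquad E(\hat s,\hat s)=v(u-z)(\hat s-\beta).$$
Also $E(s_1,\hat s)=(\alpha-\beta)uv$. Since $E(\beta,\beta)=q(\beta)=(\beta-s_2)(\beta-s_2')$, we have $E(s_2,\beta)=(s_2-\beta)(s_2'-s_1')$. Substitution into (29) gives (14).

*The elliptic case.* Here
$$E(\xi,\eta)=\kappa_1(\xi-s_1)(\eta-s_1')+(\beta-\alpha)(\xi-u)(\eta-v),$$
and $E(\xi,\xi)=q(\xi)-(\xi-\beta)(\xi-u)(\xi-v)$. Relation (16) on the two vertical edges gives
$$E(s_2,s_2)=(s_2-\beta)(s_2-u)(v-y),\qquad E(\hat s,\hat s)=(\hat s-\beta)(\hat s-v)(u-z).$$
Also $E(s_1,\hat s)=(\beta-\alpha)(s_1-u)(\hat s-v)$. Interpolate linearly between
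$$E(\beta,\beta)=\kappa_2(\beta-s_2)(\beta-s_2')\qquad\text{and}\qquad E(u,\beta)=\kappa_1(u-s_1)(\beta-s_1'),$$
and use $\kappa_i(s_i-u)(s_i'-u)=q(u)$. This gives
$$E(s_2,\beta)=\frac{(\beta-s_2)\,q(u)\,(s_1'-s_2')}{(s_1'-u)(s_2'-u)}.$$
Substitution into (29) gives (17).
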